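\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of the existence of invariant measures\\
for the stochastic damped 2D Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bessaih and Ferrario proved that the two-dimensional Euler equations with
linear damping and additive noise have an invariant measure on the space of
bounded vorticities. We give a short, self-contained proof. It rests on one
pathwise estimate for the supremum norm of the vorticity, in which the damping
contributes $-\gamma t$ to the exponent and the noise contributes a term of
order $t^{3/2}$. No higher regularity of the solutions and no auxiliary
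Ornstein--Uhlenbeck process are needed. The proof asks for one derivative less
on the noise, and it also gives moment bounds.
\end{abstract}

\noindent
{\bf MSC2020}: 60H15, 37L40, 35Q31, 60J25.\\
{\bf Keywords}: Stochastic Euler equations, bounded vorticity, Markov
property, Lyapunov function, invariant measures.

\section{Introduction}

A randomly forced fluid can reach a statistical equilibrium only if some
mechanism removes the energy that the force supplies. In two dimensions the
long-time behaviour is well understood when this mechanism is a Laplacian
\cite{HM,KS} or a fractional Laplacian \cite{CGHV}. Linear friction is harder to
treat, because it does not smooth the solutions. The corresponding model is
\begin{equation}\label{Eu}
du+[(u\cdot\nabla)u+\gamma u+\nabla p]\,dt=dW,\qquad \nabla\cdot u=0,
\end{equation}
where $u$ is the velocity, $p$ the pressure, $W$ a Wiener process and $\gamma>0$.
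The vorticity $\xi=\nabla^\perp\cdot u$ solves
\begin{equation}\label{vor}
d\xi+[u\cdot\nabla\xi+\gamma\xi]\,dt=dW^{curl},\qquad u=K\xi,
\end{equation}
where $W^{curl}=\nabla^\perp\cdot W$ and $K$ is the Biot--Savart operator.

Well-posedness for bounded vorticity goes back to Yudovich \cite{Yu}, and to
\cite{BFl,BP} in the presence of noise. Bessaih and Ferrario \cite{BF} proved
that \eqref{vor} has an invariant measure on $L^\infty$, for every $\gamma>0$ and
for $W$ with values in $H^h$, $h>4$. To obtain the Markov property, they
propagate $W^{1,4}$ regularity by means of Kato's logarithmic inequality and then
approximate twice. To obtain tightness, they follow Flandoli \cite{Fl}: they
subtract a stationary Ornstein--Uhlenbeck process with a large parameter, start
the equation in the remote past, and apply the ergodic theorem. They conclude
with a weak$\star$ form of the Krylov--Bogoliubov method of Maslowski and
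Seidler \cite{MS}, using Jakubowski's theorem for nonmetric spaces \cite{Ja}.

Butori, Grotto, Luongo and Roveri \cite{BGLR} extended this scheme to multi-layer
quasi-geostrophic equations, with noise corresponding to $h=7/2$. They too use
the $W^{1,4}$ theory and Flandoli's argument. More recently, Bai, Feng and Zhao
\cite{BFZ} proved exponential mixing for bounded forcing and large damping, and
Karlsen, Tang and Wang \cite{KTW} constructed invariant measures for
multiplicative noise under conditions that relate the damping to the noise.

Here we give a simpler proof of the theorem of \cite{BF}, valid for every $h>3$
(Theorem \ref{th-inv}). Everything is derived from Yudovich's uniqueness
argument and the estimate
\[
|\xi(t)|_\infty\le e^{\kappa tM_t}\big(e^{-\gamma t}|\xi(0)|_\infty+2M_t\big),
\qquad M_t=\sup_{s\le t}\|W^{curl}(s)\|_{C^1},
\]
which is needed anyway to construct the solutions. For large $t$ this estimate is
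useless. For small $t$, however, $tM_t$ is of order $t^{3/2}$, so the damping
wins in expectation, however small $\gamma$ is. The Markov property then turns
this short-time gain into a bound for all times. This replaces the
Ornstein--Uhlenbeck process, the two-sided noise and the ergodic theorem, and it
is the main point of the paper. The other simplification is to use the $H^{-1}$
metric on the balls of $L^\infty$. The solution map is then jointly measurable, so
the Markov property follows from Fubini's theorem without any $W^{1,4}$ estimate,
and the ordinary Prokhorov theorem suffices.

The individual tools are not new. Subtracting the noise and estimating the
vorticity by Gronwall's lemma is standard \cite{BFl,BF,BGLR}, and our
approximation scheme is a form of Tonelli's time delay. Weak$\star$ continuity is
obtained from compactness and uniqueness, as in \cite{BF}; see \cite{GSV} for the
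deterministic flow. Deducing the Markov property from a cocycle identity is
customary for random dynamical systems \cite{KS}. Iterating a one-step inequality
is the Foster--Lyapunov method \cite{MT}, and our small time step plays the part
of the large parameter in \cite{Fl}. A Krylov--Bogoliubov criterion involving a
second, weaker metric appears in \cite{KTW}.

Section 2 fixes the setting and includes a proof of well-posedness, so that no
result on the Euler equations has to be quoted. Section 3 treats the dependence
on the data and Section 4 the Markov property. The invariant measure is
constructed in Section 5. Before that section $\gamma=0$ is allowed.

\section{Preliminaries and assumptions}

\subsection{Mathematical setting}

Let $D=\mathbb R^2/\mathbb Z^2$. All function spaces are on $D$, and $|\cdot|_p$
is the $L^p$ norm. We put $\nabla^\perp=(-\partial_2,\partial_1)$ and
$K\xi=\nabla^\perp\Delta^{-1}(\xi-\int_D\xi)$. The operator $K$ is bounded from
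$H^{-1}$ to $L^2$ and its values are divergence free. By the
Calder\'on--Zygmund inequality and the Sobolev embedding, there is a constant
$C_0$ such that
\begin{equation}\label{CZ}
|K\xi|_\infty\le C_0|\xi|_\infty,\qquad
|\nabla K\xi|_p\le C_0\,p\,|\xi|_\infty\quad(2\le p<\infty);
\end{equation}
see, e.g., \cite[Chapter 8]{MB}. We set $\kappa=C_0e^\gamma$.

The noise is $W(t)=\sum_i c_i\beta_i(t)e_i$. Here $\{e_i\}$ is an orthonormal
basis of the space of divergence-free $L^2$ fields with zero mean, and the
$\beta_i$ are independent standard Brownian motions on a filtered probability
space $(\Omega,\mathcal F,\{\mathcal F_t\},\mathbf P)$. Throughout the paper we
assume that
\begin{equation}\label{noise}
\sum_i c_i^2\|e_i\|_{H^h}^2<\infty\qquad\text{for some }h>3.
\end{equation}
Then $W^{curl}$ is a Wiener process in $H^{h-1}\subset C^1$. We regard it as a
random element of the Polish space
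\[
\mathcal W=\{w\in C([0,\infty);C^1):w(0)=0\},
\]
endowed with locally uniform convergence. For $w\in\mathcal W$ let
\[
m_t(w)=\sup_{0\le s\le t}\max\{|w(s)|_\infty,|\nabla w(s)|_\infty\}.
\]

\subsection{The space $L^\infty(D)$}

The ball $B_R=\{|\chi|_\infty\le R\}$ is compact and metrizable in the
weak$\star$ topology $\mathcal T_{w\star}$. Its inclusion in $H^{-1}$ is
continuous, because the embedding $L^2\subset H^{-1}$ is compact. Hence
\emph{$B_R$ is compact in $H^{-1}$, and on $B_R$ the weak$\star$ and $H^{-1}$
topologies coincide}.

The bounded weak$\star$ topology $\mathcal T_{bw\star}$ is the finest topology
that agrees with $\mathcal T_{w\star}$ on every ball. We write $C_b$ for the space
of bounded $\mathcal T_{bw\star}$-continuous functions. A bounded function
belongs to $C_b$ exactly when it is continuous on every ball, that is, when it is
sequentially weakly$\star$ continuous.

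The topologies $\mathcal T_{w\star}$, $\mathcal T_{bw\star}$ and that of $H^{-1}$
agree on the sets $B_n$, which are closed for all three and cover $L^\infty$.
They therefore have the same Borel $\sigma$-algebra $\mathcal B$ on $L^\infty$. A
probability measure on $\mathcal B$ is the same thing as a Borel probability
measure on $H^{-1}$ carried by $L^\infty$.

Put $N(\chi)=|\chi|_\infty$, and $N=+\infty$ on $H^{-1}\setminus L^\infty$.

\begin{lemma}\label{prok}
Let $\mu_n$ be probability measures on $\mathcal B$ with $\int N\,d\mu_n\le C$.
Then there is a probability measure $\mu$ on $\mathcal B$ with
$\int N\,d\mu\le C$ such that, along a subsequence,
$\int f\,d\mu_n\to\int f\,d\mu$ for all $f\in C_b$.
\end{lemma}

\begin{proof}
Since $\mu_n(B_R)\ge1-C/R$, Prokhorov's theorem gives a subsequence converging
weakly to a probability measure $\mu$ on $H^{-1}$. By the portmanteau theorem,
$\int g\,d\mu\le\liminf\int g\,d\mu_n$ for every lower semicontinuous
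$g:H^{-1}\to(-\infty,+\infty]$ that is bounded below. Taking $g=N$ gives
$\int N\,d\mu\le C$, so $\mu(L^\infty)=1$. For $f\in C_b$ and $\varepsilon>0$ we
may also take $g=f+\varepsilon N$, extended by $+\infty$, because each sublevel
set of this function is a closed subset of a ball. Thus
$\int f\,d\mu\le\liminf\int f\,d\mu_n+\varepsilon C$. Let $\varepsilon\to0$, and
apply the result to $-f$ as well.
\end{proof}

\subsection{Existence and uniqueness}

This subsection and the next section are deterministic. Given $\chi\in L^\infty$
and $w\in\mathcal W$, a \emph{solution} on $[0,T]$ is a function
$\xi\in C([0,T];H^{-1})$ with $\sup_{t\le T}|\xi(t)|_\infty<\infty$ such that
\begin{equation}\label{weak}
\xi(t)+\int_0^t[\nabla\cdot(u\xi)+\gamma\xi]\,ds=\chi+w(t)
\quad\text{in }H^{-1},\qquad 0\le t\le T,
\end{equation}
with $u=K\xi$. For $w=W^{curl}$ this is the curl of the weak form of \eqref{Eu},
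so the solutions considered in \cite{BF} are solutions in this sense.

The following lemma serves both for existence and for continuous dependence.

\begin{lemma}\label{limit}
Let $\chi_n\to\chi$ weakly$\star$ and $w_n\to w$ in $\mathcal W$. Suppose that
$\xi_n$ satisfies \eqref{weak} with $u_n,\chi_n,w_n$ in place of $u,\chi,w$, and
that $|\xi_n(t)|_\infty$ and $|u_n(t)|_\infty$ are bounded uniformly in $n$ and
$t\le T$. Then a subsequence of $\xi_n$ converges in $C([0,T];H^{-1})$ to some
$\xi$. If along this subsequence $u_n(t)\to K\xi(t)$ in $L^2$ for every $t$, then
$\xi$ is a solution with data $(\chi,w)$.
\end{lemma}

\begin{proof}
The functions $\xi_n-w_n$ take values in a fixed ball $B_R$, and by \eqref{weak}
they are uniformly Lipschitz in $H^{-1}$. The first claim follows from the
Arzel\`a--Ascoli theorem. For every $t$ we then have $\xi_n(t)\to\xi(t)$
weakly$\star$. Under the additional hypothesis it follows that
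$u_n(t)\xi_n(t)\to\xi(t)K\xi(t)$ weakly in $L^2$. Test \eqref{weak} against a
function in $H^1$ and use dominated convergence.
\end{proof}

\begin{theorem}\label{wp}
For all $\chi\in L^\infty$ and $w\in\mathcal W$ there is exactly one solution on
each interval $[0,T]$. Its value $S_t(\chi,w)$ at time $t$ satisfies
\begin{equation}\label{key}
|S_t(\chi,w)|_\infty\le
e^{\kappa t\,m_t(w)}\big(e^{-\gamma t}|\chi|_\infty+2m_t(w)\big).
\end{equation}
\end{theorem}

\begin{proof}
\emph{Existence and the estimate.} Let $J_n=e^{\Delta/n}$ and
$[t]_n=\lfloor nt\rfloor/n$. Define $\xi_n=\eta_n+w$ by $\eta_n(0)=\chi$ and
\[
\partial_t\eta_n+u_n\cdot\nabla\eta_n+\gamma\eta_n=-u_n\cdot\nabla w-\gamma w,
\qquad u_n(t)=KJ_n\xi_n([t]_n).
\]
On each interval $[k/n,(k+1)/n)$ the field $u_n$ is smooth, divergence free and
known from the previous step. So this is a linear transport equation, which we
solve by characteristics. The function $\xi_n$ satisfies \eqref{weak} with
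$u=u_n$, and
\[
e^{\gamma s}|\eta_n(s)|_\infty\le|\chi|_\infty
+\int_0^se^{\gamma r}|u_n\cdot\nabla w+\gamma w|_\infty\,dr .
\]
Fix $t$, and put $m=m_t(w)$ and
$y(s)=\sup_{r\le s}e^{\gamma r}|\xi_n(r)|_\infty$. Since $J_n$ is a contraction
of $L^\infty$, \eqref{CZ} gives $e^{\gamma r}|u_n(r)|_\infty\le\kappa y(r)$.
Therefore
\[
y(s)\le|\chi|_\infty+2me^{\gamma t}+\kappa m\int_0^sy(r)\,dr,\qquad s\le t,
\]
and Gronwall's lemma shows that $\xi_n(t)$ obeys the bound \eqref{key}.

By Lemma \ref{limit}, a subsequence converges to some $\xi$ in
$C([0,T];H^{-1})$. The $J_n$ are contractions of $H^{-1}$ converging strongly to
the identity, so $J_n\xi_n([t]_n)\to\xi(t)$ in $H^{-1}$ and $u_n(t)\to K\xi(t)$
in $L^2$. Thus $\xi$ is a solution. It satisfies \eqref{key} because balls are
closed in $H^{-1}$.

\emph{Uniqueness} (Yudovich's argument). Let $\xi_1,\xi_2$ be solutions with the
same data, and put $u_i=K\xi_i$ and $v=u_1-u_2$. We have
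$\nabla\cdot(u_i\xi_i)=\nabla^\perp\cdot[(u_i\cdot\nabla)u_i]$, and
$\Pi=K(\nabla^\perp\cdot)$ is the orthogonal projection onto divergence-free
fields with zero mean. Apply $K$ to the difference of the two equations. The
noise cancels, and $v$ is a Lipschitz function with values in $L^2$ satisfying
\[
\partial_tv+\gamma v+\Pi[(u_1\cdot\nabla)v+(v\cdot\nabla)u_2]=0,\qquad v(0)=0.
\]
By H\"older's inequality and \eqref{CZ}, the function $E=|v|_2^2$ satisfies
\[
E'\le2\int_D|\nabla u_2|\,|v|^2
\le2|\nabla u_2|_p\,|v|_\infty^{2/p}E^{1-1/p}\le CpE^{1-1/p}
\]
on $[0,T]$, with $C$ independent of $p\ge2$. Hence
$\frac{d}{dt}(E+\varepsilon)^{1/p}\le C$ for all $\varepsilon>0$, and so
$E(t)\le(Ct)^p$. Letting $p\to\infty$ gives $v=0$ up to time $1/(2C)$, and
repeating the argument gives $v=0$ on $[0,T]$. Finally, by \eqref{weak} the
spatial means of $\xi_1$ and $\xi_2$ solve the same linear equation. Thus
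$\xi_1=\xi_2$.
\end{proof}

\section{Continuous dependence on the data}

\begin{theorem}\label{cont}
If $t_n\to t$, $\chi_n\to\chi$ weakly$\star$ and $w_n\to w$ in $\mathcal W$, then
$S_{t_n}(\chi_n,w_n)\to S_t(\chi,w)$ weakly$\star$. In particular,
$S:[0,\infty)\times L^\infty\times\mathcal W\to(L^\infty,\mathcal B)$ is jointly
measurable.
\end{theorem}

\begin{proof}
Fix $T>\sup_nt_n$. By \eqref{key}, the solutions $\xi_n=S_\cdot(\chi_n,w_n)$ stay
in one ball on $[0,T]$. By Lemma \ref{limit} with $u_n=K\xi_n$, every subsequence
has a further subsequence converging in $C([0,T];H^{-1})$ to a solution with data
$(\chi,w)$. This solution is unique, so the whole sequence converges, and the
first claim follows. Thus $S$ is continuous into $H^{-1}$ on each of the products
$[0,\infty)\times B_n\times\mathcal W$ of separable metric spaces. This gives the
second claim.
\end{proof}

\section{Markov property}

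The solution of \eqref{vor} starting from $\chi$ is
$\xi(t;\chi)=S_t(\chi,W^{curl})$. By uniqueness it depends only on the noise up
to time $t$, so it is $\mathcal F_t$-measurable. For a $\mathcal B$-measurable
function $\phi$, bounded or nonnegative, we define
\[
P_t\phi(\chi)=\mathbf E\,\phi(\xi(t;\chi)).
\]
By Theorem \ref{cont}, this is a measurable function of $(t,\chi)$.

\begin{proposition}\label{markov}
Each $P_t$ maps $C_b$ into itself. Moreover, for all $\phi$ as above,
$\chi\in L^\infty$ and $s,t\ge0$,
\[
\mathbf E[\phi(\xi(t+s;\chi))\,|\,\mathcal F_t]=P_s\phi(\xi(t;\chi))
\qquad\mathbf P\text{-a.s.}
\]
In particular $P_{t+s}=P_tP_s$.
\end{proposition}

\begin{proof}
The first claim follows from Theorem \ref{cont} and dominated convergence. For
the second, put $\theta_tw=w(t+\cdot)-w(t)$. By uniqueness,
\[
S_{t+s}(\chi,w)=S_s(S_t(\chi,w),\theta_tw).
\]
The path $\theta_tW^{curl}$ is independent of $\mathcal F_t$ and has the law of
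$W^{curl}$, while $\xi(t;\chi)$ is $\mathcal F_t$-measurable. Since $S_s$ is
jointly measurable, Fubini's theorem gives the result.
\end{proof}

\section{Invariant measures}

As in \cite{BF}, a probability measure $\mu$ on
$\mathcal B=\mathcal B(\mathcal T_{bw\star})$ is called \emph{invariant} if
\[
\int P_t\phi\,d\mu=\int\phi\,d\mu
\qquad\text{for all }t\ge0\text{ and }\phi\in C_b .
\]

\begin{theorem}\label{th-inv}
Let $\gamma>0$ and let the noise satisfy \eqref{noise}. Then equation \eqref{vor}
has an invariant measure $\mu$, and $\int|\chi|_\infty\,\mu(d\chi)<\infty$.
\end{theorem}

\begin{proof}
For $A\in\mathcal B$ put
$\mu_n(A)=\frac1n\int_0^n\mathbf P(\xi(s;0)\in A)\,ds$. Proposition \ref{bound}
below gives $\sup_n\int N\,d\mu_n<\infty$. Let $\mu$ be the limit provided by
Lemma \ref{prok}. If $\phi\in C_b$, then by Proposition \ref{markov} we have
$P_t\phi-\phi\in C_b$ and
\[
\Big|\int(P_t\phi-\phi)\,d\mu_n\Big|
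=\frac1n\Big|\int_n^{n+t}P_s\phi(0)\,ds-\int_0^tP_s\phi(0)\,ds\Big|
\le\frac{2t}{n}\sup|\phi| .
\]
Passing to the limit along the subsequence gives
$\int(P_t\phi-\phi)\,d\mu=0$.
\end{proof}

\subsection{Boundedness in mean}

It remains to prove the uniform bound. We use Fernique's theorem: if $X$ is a
centred Gaussian vector in a separable Banach space, then
$\mathbf Ee^{\delta\|X\|^2}<\infty$ for some $\delta>0$ (see
\cite[Chapter 2]{DPZ}).

\begin{proposition}\label{bound}
Let $\gamma>0$. There is a constant $C$ such that
\[
\mathbf E|\xi(t;\chi)|_\infty\le e^{-\gamma t/2}|\chi|_\infty+C
\qquad\text{for all }t\ge0\text{ and }\chi\in L^\infty .
\]
\end{proposition}

\begin{proof}
Put $M_t=m_t(W^{curl})$. By Fernique's theorem in $C([0,1];C^1)$, the numbers
\[
L=\log\mathbf Ee^{\kappa M_1},\qquad b=2\,\mathbf E\big[M_1e^{\kappa M_1}\big]
\]
are finite. By Brownian scaling, $M_t$ has the law of $\sqrt t\,M_1$. So for
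$t\le1$ Jensen's inequality gives
\[
\mathbf Ee^{\kappa tM_t}=\mathbf E\big[(e^{\kappa M_1})^{t^{3/2}}\big]
\le e^{Lt^{3/2}} .
\]
Choose $\tau\in(0,1]$ with $L\sqrt\tau\le\gamma/2$. Taking expectations in
\eqref{key}, we obtain
\[
P_tN\le e^{-\gamma t+Lt^{3/2}}N+b\le e^{-\gamma t/2}N+b,\qquad0\le t\le\tau .
\]
For a general $t=k\tau+r$ with $0\le r<\tau$, we iterate this inequality using
$P_t=P_rP_\tau^k$. This gives
$P_tN\le e^{-\gamma t/2}N+b\sum_{j\ge0}e^{-j\gamma\tau/2}$, which is the claim.
\end{proof}

The proof of Theorem \ref{th-inv} is now complete.

\begin{remark}\rm
a) The measure $\mu$ is carried by functions with zero mean, that is, by
vorticities of periodic fields. Indeed, the $\mu_n$ are carried by this set,
which is closed in $H^{-1}$.

b) For any invariant measure $\nu$, the invariance identity extends to all
bounded $\mathcal B$-measurable $\phi$. This is because bounded continuous
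functions on $H^{-1}$ restrict to elements of $C_b$ and determine Borel measures.

c) Every invariant measure $\nu$ has finite moments of all orders $p\ge1$. Take
$L^p(\Omega)$ norms instead of expectations in the last proof, and iterate with
Minkowski's inequality. This gives $P_tN^p\le(e^{-\gamma t/2}N+C_p)^p$. By b),
$\int(N^p\wedge k)\,d\nu\le\int(P_tN^p)\wedge k\,d\nu$. Letting $t\to\infty$ and
then $k\to\infty$ yields $\int N^p\,d\nu\le C_p^p$.

d) The proof of Theorem \ref{th-inv} also applies in a smooth, bounded, simply
connected domain with impermeable boundary, when $W^{curl}$ is a Wiener process
in $C^1(\overline D)$. One takes $H^{-1}=(H^1_0)'$ and uses the Dirichlet
Laplacian in $K=\nabla^\perp\Delta^{-1}$ and in $J_n$. Then \eqref{CZ} still
holds \cite{Yu}, the fields $u_n$ are tangent to the boundary, $\Pi$ is the Leray
projection, and spatial means play no role.
\end{remark}

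\end{document}
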